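\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CS}{\mathcal{C}}

\title{A short proof that Hamilton cycles span\\ the cycle space of pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoph, Nenadov and Petrova proved that the cycle space of a sufficiently pseudorandom graph of odd order $n$ and degree at least $C\log n$ is spanned by its Hamilton cycles. We give a short proof of their theorem. Its main step writes every short even cycle as a sum of two Hamilton cycles, by greedily extending the two perfect matchings of the cycle along the same shortest paths. The proof needs no duality and no embedding or routing theorem. It also covers graphs of odd order $n$ with minimum degree at least $n/2+32$.
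\end{abstract}

\section{Introduction}

Sets of edges of a graph $G$ form a vector space over $\mathbb{F}_2$, in which the sum of two sets is their symmetric difference. The cycles of $G$ span the \emph{cycle space} $\CS(G)$. If $G$ has $n$ vertices, we write $\CS_n(G)$ for the subspace spanned by the Hamilton cycles. The question is when these two spaces coincide. Sums of even sets are even, so a non-bipartite graph can have this property only if $n$ is odd.

Early positive answers are due to Alspach, Locke and Witte \cite{ALW} for Cayley graphs of abelian groups, and to Heinig for dense graphs \cite{H1} and for $G(n,p)$ with $p\ge n^{-1/2+o(1)}$ \cite{H2}. Christoph, Nenadov and Petrova \cite{CNP} reached $p\ge C\log n/n$. They deduced this from their main theorem, which concerns jumbled graphs.

\begin{definition}[\cite{T}]
Let $0<p<1\le\beta$. We call $G$ \emph{$(p,\beta)$-jumbled} if $e_G(U)$ differs from $p\binom{|U|}{2}$ by at most $\beta|U|$ for all $U\subseteq V(G)$.
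\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{CNP}}]\label{thm:main}
There are constants $\eps>0$ and $C>1$ with the following property. Let $n$ be odd and sufficiently large, let $p\ge C\log n/n$, and let $G$ be an $n$-vertex graph such that
\begin{enumerate}[(P1)]
\item\label{P1} $\delta(G)\ge(1-\eps)np$;
\item\label{P2} $G$ is $(p,\beta)$-jumbled with $\beta\le\eps np/\log\log n$;
\item\label{P3} any two disjoint sets of at least $\eps n\log\log n/\log n$ vertices each are joined by an edge.
\end{enumerate}
Then $\CS_n(G)=\CS(G)$.
\end{theorem}

We derive Theorem \ref{thm:main} from an elementary criterion. Recall that a graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path.

\begin{definition}
Let $d,\ell\ge2$. A graph is \emph{$(d,\ell)$-robust} if each of its non-empty induced subgraphs of minimum degree at least $d$ is Hamilton-connected and has diameter at most $\ell$.
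\end{definition}

\begin{theorem}\label{thm:criterion}
If $G$ is a $(d,\ell)$-robust graph of odd order $n$ with $\delta(G)\ge d+16\ell$, then $\CS_n(G)=\CS(G)$.
\end{theorem}

The criterion also gives the result of \cite[Theorem 1.1]{CNP} on dense graphs.

\begin{corollary}\label{cor:dirac}
If $G$ has odd order $n$ and $\delta(G)\ge n/2+32$, then $\CS_n(G)=\CS(G)$.
\end{corollary}

For large $n$, Hou and Yin \cite{HY} have since shown that $\delta(G)>n/2$ is enough. Hefetz and Krivelevich found the threshold in $G(n,p)$ \cite{HK1} and treated several further classes of graphs \cite{HK2,HK3}, and Zhang, Sun and Cheng \cite{ZSC} proved the hitting time version.

The proof in \cite{CNP} is by contradiction. It takes a largest edge set $R$ which is orthogonal to $\CS_n(G)$ but not to $\CS(G)$, shows that $R$ keeps a small diameter when vertices are deleted, and finds a short even cycle with an odd number of edges in $R$. Prescribed pairs of vertices of this cycle are then joined by disjoint paths to form a \emph{parity-switcher}. To keep the rest of the graph expanding, the paths are built by embedding and rolling back trees, using \cite{DKN}. The proofs in \cite{HK1,HK2,HY,ZSC} also go through $R$ and a parity-switcher.

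Our proof has no set $R$ and prescribes no pairs, which lets shortest paths replace the tree embeddings. Apart from textbook facts, it quotes only the Hamilton-connectedness theorem of Hefetz, Krivelevich and Szab\'o \cite{HKS}, which is used in \cite{CNP} for the same purpose.

We do keep the idea behind the parity-switcher of \cite{CNP}: the two matchings of an even cycle can be completed to Hamilton cycles by one system of paths. Two other ingredients are folklore. The first is that a vertex has at most three neighbours on a shortest path; a similar bound for short paths in random regular graphs is used in \cite{HK2}. The second is to correct a parity by choosing an arc of an odd cycle, as is done inside $R$ in \cite{ZSC}. Deducing Hamilton-connectedness of an induced subgraph from its minimum degree also appears in \cite[Lemma 2.7]{ZSC}.

Section \ref{sec:strategy} proves Theorem \ref{thm:criterion} and Corollary \ref{cor:dirac}. Section \ref{sec:prelim} contains the two facts about pseudorandom graphs that we need, and Section \ref{sec:main} combines them to prove Theorem \ref{thm:main}. Section \ref{sec:remarks} records some extensions.

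\paragraph{Notation.} Paths, cycles and forests are treated as edge sets, so $|P|$ is the length of a path $P$. A \emph{linear forest} is a union of vertex-disjoint paths, each with at least one edge. We write $e_G(U)$ for the number of edges inside $U$, and $N_G(S)$ for the set of vertices outside $S$ with a neighbour in $S$. Logarithms are natural.

\section{Proof strategy}\label{sec:strategy}

Call a cycle \emph{short} if its length is at most $2\ell+1$. We prove Theorem \ref{thm:criterion} by showing that $\CS_n(G)$ contains, in turn,
\begin{enumerate}[(S1)]
\item\label{S1} every even cycle of length at most $6\ell$;
\item\label{S2} the sum of any two short odd cycles;
\item\label{S3} every cycle.
\end{enumerate}

The first step rests on the next lemma. In its proof we join an end $x$ of two linear forests to the nearest end that closes a cycle in neither of them. Only two ends are excluded. They are the only remaining vertices which may lose many neighbours, and we simply extend them by one edge each.

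\begin{lemma}[Completion Lemma]\label{lem:completion}
Let $G$ be $(d,\ell)$-robust. Let $F_1,F_2\subseteq G$ be linear forests with $m\ge1$ paths each, such that every vertex of $G$ has the same degree in $F_1$ as in $F_2$. Let $U$ be the set of vertices for which this degree is $0$ or $1$. If
$$
\delta(G[U])\ge d+\ell+5m,
$$
then $F_1+F_2$ is a sum of two Hamilton cycles of $G$.
\end{lemma}

\begin{proof}
We use induction on $m$. The two forests have the same set $T\subseteq U$ of $2m$ ends.

If $m=1$, then $F_1$ and $F_2$ are paths with the same ends and with interior $V(G)\setminus U$. Join these ends by a Hamilton path $Q$ of $G[U]$. As $|U|\ge3$, both $F_1+Q$ and $F_2+Q$ are Hamilton cycles, and their sum is $F_1+F_2$.

Let $m\ge2$ and fix $x\in T$. Let $a_i$ be the other end of the path of $F_i$ that starts at $x$, and put $A=\{a_1,a_2\}$, where possibly $a_1=a_2$. The graph $G[U\setminus A]$ has minimum degree at least $d$, and hence diameter at most $\ell$. In this graph, take a shortest path $P$ from $x$ to the non-empty set $T\setminus(A\cup\{x\})$. Then $|P|\le\ell$, and minimality has two consequences.
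\begin{enumerate}[(a)]
\item\label{a} No inner vertex of $P$ is in $T$, so $P$ meets the forests only in its ends. Since it avoids $A$, it joins two different paths of $F_1$, and two different paths of $F_2$.
\item\label{b} Every vertex of $U\setminus A$ has at most three neighbours on $P$, since two neighbours at distance at least three along $P$ would give a shortcut.
\end{enumerate}
We have $|T\cup V(P)|\le2m+\ell$, so each vertex of $A$ has at least $d\ge2$ neighbours in $U\setminus(T\cup V(P))$. Choose a matching $M$ of size $|A|$ from $A$ into this set, and put
$$
F_i'=F_i+P+M\qquad(i=1,2).
$$
By \ref{a}, these are linear forests with $m-1$ paths each. Their degrees agree, and $F_1'+F_2'=F_1+F_2$. Their vertices of degree $0$ or $1$ form the set $U'=U\setminus(V(P)\cup A)$. By \ref{b}, a vertex of $U'$ has at most $3+2$ neighbours in $V(P)\cup A$. Thus $\delta(G[U'])\ge d+\ell+5(m-1)$, and the induction hypothesis applies to $F_1'$ and $F_2'$.
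\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $G'$ be obtained from $G$ by deleting at most $16\ell$ vertices. Then $\delta(G')\ge d\ge2$, so $G'$ is Hamilton-connected and has diameter at most $\ell$. The fundamental cycles of a breadth-first search tree are therefore short, and so \emph{short cycles span $\CS(G')$}.

Moreover, $G'$ is not bipartite. Otherwise, Hamilton paths between two vertices on the same side and between two vertices on opposite sides would have lengths of different parity. As even cycles cannot sum to an odd one, \emph{$G'$ contains a short odd cycle}.

\paragraph{Step \ref{S1}.} An even cycle of length $2m\le6\ell$ is the sum of its two perfect matchings. Apply Lemma \ref{lem:completion} to them, noting that $U=V(G)$ and $d+\ell+5m\le d+16\ell$.

\paragraph{Step \ref{S2}.} Let $Z$ and $Z'$ be short odd cycles, and suppose first that they are vertex-disjoint. Pick distinct $x,y\in V(Z)$ and distinct $x',y'\in V(Z')$. There are vertex-disjoint paths $P$ from $x$ to $x'$ and $Q$ from $y$ to $y'$, of length at most $\ell$ each, whose interiors avoid both cycles. Indeed, we can choose them one after the other, each time deleting the at most $5\ell+2$ vertices to be avoided.

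The chosen vertices split $Z$ into arcs $Z_1,Z_2$ of different parity, and $Z'$ into arcs $Z_1',Z_2'$ of different parity. We can thus number the arcs so that both cycles
$$
Z_1+P+Z_1'+Q\qquad\text{and}\qquad Z_2+P+Z_2'+Q
$$
are even. Each has length at most $6\ell$, so their sum $Z+Z'$ lies in $\CS_n(G)$ by \ref{S1}.

If $Z$ and $Z'$ share a vertex, delete the vertices of both and find a short odd cycle $Z''$ in what remains. Then $Z+Z'=(Z+Z'')+(Z'+Z'')\in\CS_n(G)$ by the disjoint case.

\paragraph{Step \ref{S3}.} Write an element of $\CS(G)$ of even size as a sum of short cycles. The number of odd summands is even, so the element lies in $\CS_n(G)$ by \ref{S1} and \ref{S2}. Finally, $G$ is Hamilton-connected, so it has a Hamilton cycle $H$, and $|H|=n$ is odd. If $X\in\CS(G)$ has odd size, then $X+H$ has even size, and hence $X=(X+H)+H\in\CS_n(G)$.
\end{proof}

The dense case is now immediate.

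\begin{proof}[Proof of Corollary \ref{cor:dirac}]
A graph on $k\ge3$ vertices with minimum degree at least $(k+1)/2$ has diameter at most $2$, and it is Hamilton-connected by a theorem of Ore \cite{O}. So $G$ is $((n+1)/2,2)$-robust. Since $n$ is odd, we have $\delta(G)\ge(n+1)/2+32$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Properties of pseudorandom graphs}\label{sec:prelim}

In a jumbled graph, every induced subgraph of large minimum degree expands.

\begin{lemma}\label{lem:expand}
Let $K\ge1$, and let $G$ be a $(p,\beta)$-jumbled graph on $n$ vertices with $\beta\le np/(16K)$. Let $G'$ be a non-empty induced subgraph with $\delta(G')\ge np/2$. Then $|V(G')|\ge n/3$, and every $S\subseteq V(G')$ satisfies
$$
|S\cup N_{G'}(S)|\ge\min\{2K|S|,\ n/(8K)\}.
$$
In particular, every ball of radius $\lceil\log n/\log(2K)\rceil$ in $G'$ has at least $n/(8K)$ vertices.
\end{lemma}

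\begin{proof}
Put $Y=S\cup N_{G'}(S)$. All edges of $G'$ that meet $S$ lie inside $Y$, so $|S|np/4\le e_G(Y)\le p|Y|^2/2+\beta|Y|$. Hence
$$
|S|\le|Y|\Big(\frac{2|Y|}{n}+\frac1{4K}\Big).
$$
Taking $S=Y=V(G')$ gives $|V(G')|\ge3n/8$. For any $S$ with $|Y|\le n/(8K)$ we get $|Y|\ge2K|S|$. The claim about balls follows by iterating, starting from a single vertex.
\end{proof}

We combine this with the following sufficient condition for Hamilton-connectedness.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{HKS}}]\label{thm:HKS}
Let $k$ be sufficiently large, let $12\le K\le e^{\sqrt[3]{\log k}}$, and put
$$
s=\frac{k\,\log\log k\,\log K}{\log k\,\log\log\log k}.
$$
Let $G'$ be a $k$-vertex graph in which $|N_{G'}(S)|\ge K|S|$ whenever $|S|\le s/K$, and in which any two disjoint sets of at least $s/4130$ vertices each are joined by an edge. Then $G'$ is Hamilton-connected.
\end{theorem}

\section{The Hamilton space of sparse pseudorandom graphs}\label{sec:main}

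\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps=10^{-5}$ and $C=40$. By \ref{P1} we have $\delta(G)\ge np/2+16\log n$. By Theorem \ref{thm:criterion}, it is enough to show that $G$ is $(np/2,\log n)$-robust.

Let $G'$ be an induced subgraph with $k\ge1$ vertices and $\delta(G')\ge np/2$. By \ref{P2}, Lemma \ref{lem:expand} applies with $K=\log\log n$. In particular, $n/3\le k\le n$.

\paragraph{Diameter.} Let $r=\lceil\log n/\log(2K)\rceil$. Each ball of radius $r$ in $G'$ has at least $n/(8K)\ge\eps nK/\log n$ vertices. By \ref{P3}, any two such balls intersect or are joined by an edge. So $G'$ has diameter at most $2r+1\le\log n$.

\paragraph{Hamilton-connectedness.} Our $K$ lies in the range allowed by Theorem \ref{thm:HKS}, and $s=(1+o(1))kK/\log n$. If $|S|\le s/K$, then $2K|S|\le2s\le n/(8K)$, so Lemma \ref{lem:expand} gives $|N_{G'}(S)|\ge(2K-1)|S|\ge K|S|$. Since $k\ge n/3$, we also have $s/4130\ge\eps nK/\log n$, so \ref{P3} supplies the other hypothesis of Theorem \ref{thm:HKS}. Thus $G'$ is Hamilton-connected.
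\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The parity of $n$ entered only at the end of Step \ref{S3}. For even $n$, the remaining hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:criterion} therefore imply that $\CS_n(G)$ consists exactly of the elements of $\CS(G)$ of even size.

\item It is suggested in \cite{CNP} that one might drop \ref{P3} and relax \ref{P2} to $\beta\le\eps np$. This follows from Theorem \ref{thm:criterion} if Theorem \ref{thm:HKS} is replaced by a deeper result \cite[Theorem 7.1]{DMMPS}. That result gives a constant $K\ge5$ such that a graph on $k\ge3$ vertices is Hamilton-connected if $|N(S)|\ge K|S|$ whenever $|S|<k/(2K)$, and any two disjoint sets of size at least $k/(2K)$ are joined by an edge.

To apply it, take $\eps=1/(100K^2)$ and $C=40$. If two disjoint sets of size $t$ have no edge between them, then jumbledness of the two sets and of their union gives $pt^2\le4\beta t$. So any two disjoint sets of size greater than $4\eps n$ are joined by an edge. Let $G'$ and $k$ be as in Section \ref{sec:main}. Lemma \ref{lem:expand} gives $k/(2K)>4\eps n$ and, as before, diameter at most $\log n$. It also gives $|N_{G'}(S)|\ge K|S|$ for $|S|\le n/(16K^2)$. If $n/(16K^2)<|S|<k/(2K)$, then $|S|>4\eps n$, and so
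$$
|N_{G'}(S)|\ge k-|S|-4\eps n\ge k/2\ge K|S|.
$$
Hence $G$ is again $(np/2,\log n)$-robust.

\item Lemma \ref{lem:completion} spends five units of minimum degree on each path, so the method needs the minimum degree to exceed a constant multiple of the diameter. It does not recover the results on random regular graphs of constant degree \cite{HK2}, or those at the threshold for minimum degree three \cite{HK1,ZSC}.
\end{itemize}

\end{document}
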